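\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\numberwithin{equation}{section}

\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\cI{{\mathcal I}}
\def\cJ{{\mathcal J}}
\def\cW{{\mathcal W}}
\def\cZ{{\mathcal Z}}
\def\gg{{\mathfrak g}}
\def\gh{{\mathfrak h}}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\V{{\mathbb V}}
\def\Wev{\cW^{\mathrm{ev}}(c,\lambda)}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}
\pagestyle{plain}

\title{The Shapovalov determinant and the truncations of the even spin $\cW_\infty$-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

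\begin{abstract}
We compute the Shapovalov determinant of the universal even spin algebra $\Wev$ in every conformal weight. Apart from four degenerate values of $c$, its irreducible factors are indexed by boxes with at least two even sides, and the first singular vector attached to a box has weight equal to half its volume. This proves the conjecture of Proch\'azka and of Creutzig and Linshaw that the orthosymplectic $Y$-algebras exhaust the truncations of $\Wev$. We also show that along each of these curves the ideals form a single chain, that each ideal is generated by one singular vector, and we compute their characters. As an application, we count the one-parameter quotients of type $\cW(2,4,\dots,2N)$.
\end{abstract}

\maketitle

\section{Introduction}

The principal $\cW$-algebras of classical type come in infinite families whose operator product expansions depend rationally on the rank. Treating the rank as a parameter leads to the $\cW_\infty$-algebras. The type $A$ algebra was constructed by Linshaw \cite{L}. Its analogue for types $B$, $C$ and $D$ was studied by Candu, Gaberdiel, Kelm and Vollenweider \cite{CGKV} and constructed by Kanade and Linshaw \cite{KL}. It is a vertex algebra $\Wev$ over $\C[c,\lambda]$, freely generated by a Virasoro field $W^2=L$, a primary field $W^4$, and the fields $W^{2i+2}=W^4_{(1)}W^{2i}$ for $i\geq 2$. Its character is
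$$\chi(q)=\prod_{i\geq 1}\prod_{j\geq 2i}(1-q^j)^{-1}.$$

\subsection{Truncations}
Let $\det_N\in\C[c,\lambda]$ be the Shapovalov determinant in weight $N$. The zero set of an irreducible factor of some $\det_N$ is called a \emph{truncation curve}, and the least such $N$ is its \emph{level}. It is shown in \cite{KL} that, under mild hypotheses, every simple one-parameter vertex algebra of type $\cW(2,4,\dots,2N)$ is the simple quotient of $\Wev$ along a truncation curve. Several families of curves are found there, but the full list is left undetermined.

The expected answer comes from the orthosymplectic $Y$-algebras of Gaiotto and Rap\v{c}\'ak \cite{GR}. From computations through weight $12$, Proch\'azka \cite{P} conjectured a complete list of curves, together with their levels. Creutzig and Linshaw \cite{CL2} proved that the $Y$-algebras are quotients of $\Wev$, computed their curves, and conjectured that there are no other truncations. Closed formulas for vacuum determinants have been given for the Virasoro algebra by Gorelik and Kac \cite{GK}, and for $\cW_3$ by Beem and Kulkarni \cite{BK}.

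\subsection{Main result}
We determine $\det_N$ for all $N$. We use a homogeneous form of the parameters $\mu_i=t/h_i$ of \cite{P}. Let $h_1+h_2+h_3=0$, $\sigma_2=h_1h_2+h_1h_3+h_2h_3$ and $\sigma_3=h_1h_2h_3$, and set
\begin{equation}\label{param}
\begin{gathered}
c=\frac{(t+h_1)(t+h_2)(t+h_3)}{2\sigma_3},\qquad \theta=\frac{t\sigma_2}{\sigma_3},\qquad \kappa=\frac{t\,(c+24)(t^2+\sigma_2)}{\sigma_3\,(t^2+7\sigma_2)},\\
7(c-1)(5c+22)\lambda=3c+2-\frac{2(2c-1)(c+24)}{6\theta+2c-1}.
\end{gathered}
\end{equation}

A \emph{box} is a triple $a=(a_1,a_2,a_3)$ of positive integers, at least two of which are even. Put
$$\ell(a)=\tfrac12a_1a_2a_3,\qquad H_a=t-a_1h_1-a_2h_2-a_3h_3,\qquad a+2j=(a_1+2j,a_2+2j,a_3+2j).$$
Call $a$ \emph{minimal} if some $a_i\leq 2$. Each form $t-\sum b_ih_i$ with $b\in\Z^3$ equals $H_a$ for a unique minimal box $a$, and the boxes giving this form are the $a+2j$ with $j\geq0$.

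If $a$ is not a cube, permute its entries so that $a_3$ is even and $a_1<a_2$, taking $a_3$ as small as possible if there is a choice. With $y_i=q^{\,i+(a_2-a_1-1)/2}$, define
\begin{equation}\label{da}
d_a(q)=\chi(q)\prod_{1\leq i\leq j}(1-y_iy_j)\sum_{\mu}s_\mu(y_1,y_2,\dots).
\end{equation}
Here $s_\mu$ is the Schur function, and $\mu$ runs over the partitions with all parts even and $\mu_{a_1}\geq a_3$. The product in \eqref{da} cancels some of the factors of $\chi$, so $d_a$ has nonnegative coefficients $d_a[N]$. Its lowest term, which comes from the rectangular $\mu$, is $q^{\ell(a)}$.

Let $f_N$ be the total number of factors in all PBW monomials of weight $N$. Let $e_N$ be the same count with each factor $\partial^jW^{2i}$ counted $i-1$ times. Writing $\doteq$ for equality up to a nonzero constant, we prove in Theorem \ref{thm:det} that
\begin{equation}\label{main}
{\det}_N\doteq\kappa^{2e_N}\,\sigma_3^{-f_N}\,t^{\tau_N}\prod_{a}H_a^{\,d_a[N]},\qquad \tau_N=f_N-\sum_{a_1=a_2\neq a_3}d_a[N],
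\end{equation}
where the product is over all boxes that are not cubes.

\subsection{Quotients of $\Wev$ and their classification}
On the lines $c=1,\frac12,-24,-\frac{22}5$, the field $W^4$ is singular and the simple quotient is a Virasoro algebra \cite[\S8]{KL}. We call these four lines \emph{degenerate}. We obtain the following results.
\begin{enumerate}
\item The other truncation curves are the images $\Gamma_a$ of the lines $H_a=0$, where $a$ runs over the minimal boxes up to permutation, omitting $(2,2,2)$ and $(2,2,3)$. The level of $\Gamma_a$ is $\ell(a)$ (Theorem \ref{thm:spec}). In particular, the conjecture of \cite{P,CL2} on the list of truncations is true (Corollary \ref{cor:Y}).
\item Over the function field of $\Gamma_a$, the nonzero proper ideals form a chain $\cI_0\supset\cI_1\supset\cdots$. The ideal $\cI_j$ has character $d_{a+2j}$ and is generated by one singular vector (Theorem \ref{thm:ideals}).
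\end{enumerate}
A sequence of truncations above each curve, indexed by diagonal shifts, was described in type $A$ by Proch\'azka and Rap\v{c}\'ak \cite{PR}. Formula \eqref{main} also decides simplicity at every point of $\C^2$. We do not determine the lattice of ideals at individual points, or on the degenerate lines.

The proof compares $\Wev$ with the diagonal coset for $\mathfrak{so}_{2n}$, whose determinant we extract from the formula of Jantzen and Gorelik--Kac \cite{J,GK}. We then let $n$ vary and use the symmetry in $h_1,h_2,h_3$.

\section{Vertex algebras}

\subsection{Shapovalov form}
We use the invariant bilinear form \cite{Li}, whereas \cite{KL} uses the form $u_{(2N-1)}v$ in weight $N$. The decomposition of a weight space of $\Wev$ into derivatives of quasi-primary vectors is orthogonal for both forms, and on each summand they differ by a nonzero rational factor. So their determinants agree up to a constant.

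Let $M$ be a vertex algebra over a discrete valuation ring with uniformizer $x$. Assume that its weight spaces are free of finite rank and that its form is generically nondegenerate. The \emph{Jantzen filtration} of $M/xM$ consists of the images $M^{(i)}$ of $\{m: (m,M)\subseteq (x^i)\}$. These are ideals with zero intersection, and each $M^{(i)}/M^{(i+1)}$ carries a nondegenerate invariant form. The order of the determinant in weight $N$ is $\sum_{i\geq1}\dim M^{(i)}[N]$.

We need \emph{Jantzen's formula} \cite{J}, in the form proved for symmetrizable Kac--Moody algebras in \cite[\S1.2]{GK}. Let $M(\xi)$ be a generalized Verma module induced from a character of a parabolic subalgebra whose Levi factor has finite type. Its Shapovalov determinants are products of the factors
$$(\xi+\rho,\gamma)-\tfrac r2(\gamma,\gamma),$$
where $r\geq1$ and $\gamma$ is a positive root outside the Levi factor. The exponents of this factor in the various weight spaces have generating function $\mathrm{mult}(\gamma)\ch M(\xi-r\gamma)$. Here $\ch M(\eta)$ is defined for all $\eta$ by Weyl's alternating sum for the Levi factor.

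\subsection{The parameter space}\label{sec:param}
Regard $[h:t]$ as a point of $\mathbb P^2$. From \eqref{param},
\begin{equation}\label{param2}
2c-1=\frac{t(t^2+\sigma_2)}{\sigma_3},\qquad 6\theta+2c-1=\frac{t(t^2+7\sigma_2)}{\sigma_3},\qquad 2c-1-\theta=\frac{t^3}{\sigma_3}.
\end{equation}
Let $\Omega\subset\mathbb P^2$ be the open set where $t\sigma_3\neq0$, $6\theta+2c-1\neq0$, and $c$ is not degenerate. On $\Omega$, the pair $(c,\theta)$ determines $\sigma_2/t^2$ and $\sigma_3/t^3$. For fixed nondegenerate $c$, the parameter $\lambda$ is an invertible M\"obius function of $\theta$. Hence $\pi=(c,\lambda):\Omega\to\C^2$ is the quotient by $S_3$ onto its image. The complement of the image consists of the degenerate lines and two irreducible curves, $\theta=2c-1$ and $\theta=\infty$.

Let $X_n$ be the line with coordinate $K$ given by
\begin{equation}\label{Xn}
h=(-K-1,\,K,\,1),\qquad t=2n-1.
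\end{equation}
On $X_n$ we have $\sigma_3=-K(K+1)$ and $2n(n-1)\theta=4n^3-6n^2+3n-c$. Substituting this value of $\theta$ in \eqref{param} gives the type $D$ curve of \cite[Theorem 6.3]{KL}.

\section{The diagonal coset of type $D$}

Fix an even integer $n\geq4$ and let $\gg=\mathfrak{so}_{2n}$, with roots $\pm\epsilon_i\pm\epsilon_j$ and $\rho=(n-1,\dots,1,0)$. Let $V=V^k(\gg)$, defined over $\C[K]$ with $k=K-2n+2$. Set
$$\cA=V\otimes L_1(\gg),\qquad \cC=\cA^{\gg[z]},$$
with the diagonal action. For $K_0\in\C$, let $\cC_{K_0}$ be the invariants in the specialization $\cA_{K_0}$. The invariant form of $\cC$ is the restriction of that of $\cA$.

Over $\C(K)$, the coset is the principal $\cW$-algebra of $\gg$ \cite{ACL}, so it is freely generated in weights $2,4,\dots,2n-2$ and $n$. The group $\Z_2=\mathrm O_{2n}/\mathrm{SO}_{2n}$ acts on it, trivially in weights below $n$. By \cite[\S6]{KL}, there is a surjection
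\begin{equation}\label{surj}
\Wev\otimes_{\C[c,\lambda]}\C(K)\longrightarrow\cC^{\Z_2}\otimes_{\C[K]}\C(K),
\end{equation}
where $c$ and $\lambda$ are restricted to $X_n$.

Filter $\cA$ by the PBW degree in $V$, so that the fibers of $\gr\cA$ are $\C[\gg[[z]]]\otimes L_1(\gg)$. The ring $\cZ=\C[\gg[[z]]]^{\gg[z]}$ is the differential polynomial ring on the traces $P_2,P_4,\dots,P_{2n-2}$ and the Pfaffian $\Pf$. It is also the associated graded ring of the center of $V$ at $K=0$; see \cite{Fr} for both facts. We use a second filtration as well, by \emph{total degree}, in which $K$ is also given degree one. Total degree is subadditive under all vertex algebra products.

\begin{lemma}\label{lem:free}
For every $K_0\in\C$ we have $\gr\cC_{K_0}=\cZ$, and $\cC_{K_0}$ is the specialization of $\cC$. The algebras $\cC_0$ and $\cC_{-1}$ are commutative. Moreover, $\cC$ is freely generated over $\C[K]$ by $\Z_2$-eigenvectors $U_2,\dots,U_{2n-2},U_{\Pf}$ with symbols $P_2,\dots,P_{2n-2},\Pf$, each of total degree at most its weight.
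\end{lemma}

\begin{proof}
The symbol of an element of $\cC_{K_0}$ is an equivariant polynomial map $f:\gg[[z]]\to L_1(\gg)$. For $\xi\in\gh[[z]]$, the vector $f(\xi)$ is killed by $\gh[z]$. As $L_1(\gg)$ is a lattice vertex algebra, $f(\xi)$ is a multiple of the vacuum. The conjugates of $\gh[[z]]$ under the jet group are dense, so $f$ is scalar valued and lies in $\cZ$.

Generically $\cC_{K_0}$ has the same character as $\cZ$, and the dimension of a kernel cannot drop under specialization. So $\gr\cC_{K_0}=\cZ$ for all $K_0$. The equations defining each filtered piece of each weight space therefore have constant rank. This gives compatibility with specialization and $\gr\cC=\C[K]\otimes\cZ$. At $K=0$ the center of $V$, and at $K=-1$ the center of the diagonal affine algebra, is a commutative subalgebra of the coset with symbols $\cZ$. Hence it is the whole coset.

We choose the generators by induction on the weight. Let $U$ lift a generator of weight $d$, and write $U=\sum K^mf_{j,m}$, where $f_{j,m}$ is a combination of PBW basis vectors of degree $j$. Suppose the total degree $D$ of $U$ exceeds $d$, and take $j$ maximal with $f_{j,D-j}\neq0$. Then $j<d$. Taking the coefficient of $K^{D-j}$ in PBW degree $j$ of the equation $\gg[z]U=0$ shows that the symbol of $f_{j,D-j}$ is invariant. It is therefore the symbol of a normally ordered polynomial in the earlier generators and their derivatives, of total degree at most $j$. Subtracting $K^{D-j}$ times this polynomial lowers $(D,j)$ lexicographically. After finitely many steps $D\leq d$, and we project onto the appropriate $\Z_2$-eigenspace.
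\end{proof}

Let $D_N\in\C[K]$ be the determinant of the form on $\cC[N]$, in the basis of PBW monomials in these generators.

\begin{lemma}\label{lem:compare}
There is $\kappa_n\in\C(K)^\times$ such that, for $1\leq i\leq n-1$, the image of $W^{2i}$ under \eqref{surj} has symbol a nonzero constant times $\kappa_n^{i-1}\sigma_3^{-1}P_{2i}$, modulo decomposable elements. For $N<n$,
\begin{equation}\label{compare}
{\det}_N|_{X_n}\doteq\kappa_n^{2e_N}\sigma_3^{-2f_N}D_N.
\end{equation}
\end{lemma}

\begin{proof}
For $b\in\cC[d]$, let $\bar b\in\C[K]\otimes\Sym(\gg)^\gg$ be its component of PBW degree $d$. By Lemma \ref{lem:free}, this map identifies its target with Zhu's Poisson algebra of $\cC$. All generators have even weight, so the Poisson bracket $\overline{b_{(0)}b'}$ vanishes. The noncommutative Wick formula and skew-symmetry then show that $\overline{b_{(1)}b'}$ is a symmetric biderivation of $\bar b$ and $\bar b'$. In particular, it is decomposable if $\bar b$ or $\bar b'$ is.

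For $2\leq i\leq n-2$, write $\overline{(U_4)_{(1)}U_{2i}}\equiv r_iP_{2i+2}$ modulo decomposables. The Pfaffian does not occur, by $\Z_2$-invariance. By Lemma \ref{lem:free}, the polynomial $r_i(K)$ has degree at most $2$ and vanishes at $0$ and $-1$. So it is a constant multiple of $\sigma_3$. The Sugawara formula gives $\bar L\doteq\sigma_3^{-1}P_2$. Define $\kappa_n$ by $\bar W^4\equiv\kappa_n\sigma_3^{-1}P_4$. The recursion $W^{2i+2}=W^4_{(1)}W^{2i}$ now gives the stated symbols. Neither $\kappa_n$ nor any of the constants can vanish, because \eqref{surj} is surjective.

In weight $N<n$, the change of basis between the two sets of PBW monomials is triangular with respect to PBW degree and number of factors. Its determinant is a constant times $\kappa_n^{e_N}\sigma_3^{-f_N}$, which gives \eqref{compare}.
\end{proof}

Now fix $K_0\notin\Q_{\leq-1}$. Consider the graded modules $M$ for $V$ at $K_0$ whose graded pieces are finite-dimensional and whose degrees are bounded below. Put
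$$F(M)=(M\otimes L_1(\gg))^{\gg[z]}.$$
Let $\V(\nu,d)$ be the Weyl module whose top space has highest weight $\nu$ and lies in degree $d$. For a partition $\nu$, let $\nu'$ be its transpose. The next lemma rests on the Sugawara argument used for cosets in \cite[\S6]{CL1}.

\begin{lemma}\label{lem:F}
\begin{enumerate}
\item The functor $F$ is exact, and the Jantzen filtration of $\cC$ at $K_0$ is $F(V^{(i)})$.
\item If $K_0\neq0$, every ideal of $\cC_{K_0}$ has the form $F(M)$ for a graded submodule $M\subseteq V_{K_0}$.
\item $F(\V(\nu,d))$ vanishes in weights below $d+\frac12\sum\nu_i^2$. If $\nu$ is a partition of even size, $d\geq 0$ and $n>2N$, then
$$\ch F(\V(\nu,d))\equiv q^d\,\chi(q)\,s_{\nu'}(q^{1/2},q^{3/2},\dots)\pmod{q^{N+1}}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be the zero mode of the diagonal Sugawara field. Its eigenvalues on $M\otimes L_1(\gg)$ have the form
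$$\frac{(\mu,\mu+2\rho)}{2(K_0+1)}+m,\qquad \mu\text{ dominant},\quad m\in\Z_{\geq0}.$$
Such a number is never a negative integer, and it vanishes only for $\mu=0$ and $m=0$. So $F(M)$ is the generalized kernel of $S$, and $F$ is exact. Over the local ring at $K_0$, the same observation splits each weight space of $\cA$ into $\cC$ and an $S$-stable complement. The splitting is orthogonal because $S$ is self-adjoint. Since $\cA^{(i)}=V^{(i)}\otimes L_1(\gg)$, part (1) follows.

Let $\varpi:\cA_{K_0}\to\cC_{K_0}$ be the projection. Its kernel lies in the image of $S$, hence in $\gg[z^{-1}]\cA_{K_0}$. The list of eigenvalues gives the reverse inclusion. This subspace is stable under $\partial$ and under the modes of $\cC_{K_0}$. By skew-symmetry, $\varpi(b_{(m)}s)=\varpi(b)_{(m)}s$ for $b\in\cA_{K_0}$ and $s\in\cC_{K_0}$. So an ideal of $\cC_{K_0}$ is the image under $\varpi$ of the ideal it generates in $\cA_{K_0}$. The latter is of the form $M\otimes L_1(\gg)$ because $L_1(\gg)$ is simple. This proves (2).

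Let $E_\nu$ be the top space of $\V(\nu,d)$. The module $\V(\nu,d)\otimes L_1(\gg)$ has the character of the diagonal module induced from $E_\nu\otimes L_1(\gg)$. Only the Weyl modules with trivial top space contribute to the generalized kernel of $S$, and each contributes one dimension. So $q^{-d}\ch F(\V(\nu,d))$ is the graded multiplicity of $E_\nu^*\cong E_\nu$ in $L_1(\gg)$. The lattice realization gives the vanishing statement. Finally, $L_1(\gg)$ is the even part of $\bigwedge(\C^{2n}\otimes Y)$, where $\ch Y=q^{1/2}+q^{3/2}+\cdots$. By the dual Cauchy formula and Littlewood's restriction rule \cite{HTW}, the multiplicity space in weights at most $N$ is $S_{\nu'}(Y)\otimes\Sym(\bigwedge^2Y)$. The second factor has character $\chi$.
\end{proof}

\section{The determinant formula}

Fix $N$. From now on, $n$ is even and sufficiently large in terms of $N$.

\subsection{Step 1: The determinant of the coset}
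We extend the notation $s_\nu$ to sequences of nonnegative integers by the Jacobi--Trudi formula, so that $s_\nu$ is zero or $\pm$ a Schur function. For $v\in\Z$, define formal sums of symmetric functions
$$\Psi_v=\sum_{r\geq1}\ \sum_{\substack{1\leq i<j\\ i+j=r+1-v}}s_{r(\epsilon_i+\epsilon_j)},\qquad \Psi'_v=\sum_{\substack{r\geq2\\ r\text{ even}}}\ \sum_{\substack{i\geq1\\ 2i=r+1-v}}s_{r\epsilon_i}.$$
Note that $\Psi'_v=0$ for even $v$. For $u\geq1$, let $\phi_u$ be the ring homomorphism
$$s_\nu\mapsto q^{u|\nu|/2}s_{\nu'}(q^{1/2},q^{3/2},\dots).$$
Set $J_{v,u}=\chi\,\phi_u(\Psi_v)$ for odd $u$, and $J_{v,u}=\chi\,\phi_u(\Psi_v+\Psi'_v)$ for even $u$. The coefficient $J_{v,u}[N]$ is nonzero for only finitely many pairs $(v,u)$.

\begin{prop}\label{prop:order}
The order of $D_N$ at $K=0$ is $f_N$. At any other $K_0\notin\Q_{\leq-1}$, its order is the sum of $J_{v,u}[N]$ over the pairs with $uK_0=2n-1+v$.
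\end{prop}

\begin{proof}
By Lemma \ref{lem:F}, the order is obtained by applying $F$ to Jantzen's formula for $V$. Let $\beta$ be a root of $\gg$ and $m,r\geq1$. The root $m\delta-\beta$ contributes when
$$mK_0=r+(\rho,\beta).$$
Its contribution is zero if $\rho+r\beta$ is singular. It is $\det(w)\ch F(\V(\nu,rm))$ if $w(\rho+r\beta)=\rho+\nu$ with $\nu$ dominant. Only terms with $rm\leq N$ matter.

Suppose $K_0=0$. The imaginary roots contribute $n\chi\sum_{r,m}q^{rm}$. For a real root, $-\beta$ must be positive of height $r$. Then $\rho+r\beta=s_\beta\rho$, and the contribution is $-\chi q^{rm}$. For $r<n$ there are $n-\lfloor r/2\rfloor$ positive roots of height $r$. The total is $\chi\sum_{r,m}\lfloor r/2\rfloor q^{rm}$, which is the generating function of $f_N$.

Suppose $K_0\neq0$, so that imaginary roots do not contribute. If $\beta=\epsilon_i+\epsilon_j$, the coordinates of $\rho+r\beta$ are nonnegative and only need to be reordered. The contribution is $\chi\,\phi_m(s_{r(\epsilon_i+\epsilon_j)})$, and it occurs when $mK_0=2n+r-i-j$. These are the terms of $\Psi_v$, with $u=m$.

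Let $\beta$ be any other root, involving the coordinates $i$ and $j$, and suppose $\rho+r\beta$ is regular. Its coordinates have distinct absolute values, so the two new absolute values lie in $\{\rho_i,\rho_j\}\cup\Z_{\geq n}$. They cannot both lie in $\{\rho_i,\rho_j\}$, since $|\rho+r\beta|=|\rho|$ would force $K_0=0$. Hence we may write $\beta=\epsilon_i-\epsilon_j$ with $i\leq r$, and $|\rho_j-r|\in\{\rho_i,\rho_j\}$. The equation $\rho_j-r=\rho_i$ would give $j=i-r\leq0$, and $r-\rho_j=\rho_i$ is impossible for large $n$. So $\rho_j=r/2$. Then $\rho+r\beta$ differs from $\rho+r\epsilon_i$ by changing the signs of the coordinates $j$ and $n$, an operation of determinant $1$. The contribution is $\chi\,\phi_{2m}(s_{r\epsilon_i})$, and it occurs when $2mK_0=2n+r-2i$. These are the terms of $\Psi'_v$, with $u=2m$.
\end{proof}

\begin{lemma}\label{lem:sums}
We have $\sum_vJ_{v,1}[N]=f_N$ and $\sum_{v,u}J_{v,u}[N]=2e_N+f_N$.
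\end{lemma}

\begin{proof}
Let $p_r$ be the power sums. The bialternant formula gives $\sum_v\Psi_v=\sum_r\frac12(p_r^2-p_{2r})$ and $\sum_v\Psi'_v=\sum_rp_{2r}$. Put $x=q^r$. Since $\phi_u(p_r)=(-1)^{r-1}x^{(u+1)/2}/(1-x)$, the $r$th terms of these sums map to
$$\frac{x^{u+1}}{(1-x)(1-x^2)}\qquad\text{and}\qquad-\frac{x^{u+1}}{1-x^2}.$$
For $u=1$ the first expression is $\sum_{i\geq1}x^{2i}/(1-x)$. Summing the first over all $u\geq1$ and the second over even $u\geq2$ gives
$$\frac{x^2(1+x^2)}{(1-x)(1-x^2)^2}=\sum_{i\geq1}\frac{(2i-1)x^{2i}}{1-x}.$$
After summing over $r$ and multiplying by $\chi$, these become the generating functions of $f_N$ and $2e_N+f_N$.
\end{proof}

\subsection{Step 2: Positivity}\label{sec:levi}
Let $\mathfrak s$ be the Levi subalgebra of $\widehat\gg$ with simple roots
$$\delta-\epsilon_1-\epsilon_2,\quad\epsilon_1-\epsilon_2,\quad\dots,\quad\epsilon_{n-1}-\epsilon_n.$$
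It has type $D_n$. For a graded module $M$, let $T(M)$ be spanned by the vectors of degree $d$ and weight $\nu$ with $\sum\nu_i=2d$, for all $d$. Then $T(V)=\Sym(\bigwedge^2\C^n)$ is a scalar generalized Verma module for $\mathfrak s$. As a $\mathfrak{gl}_n$-module it is the sum of the irreducibles $S_\nu$, where $\nu$ runs over the partitions with all columns of even length. We need two classical facts.
\begin{itemize}
\item The Shapovalov form on $S_\nu$ is a fixed nondegenerate form multiplied by $\prod(k-1+i-j)$. The product is over the cells of $\nu$ in row $i$ and column $j$, with $i$ even \cite[Theorem 3.8]{FK}.
\item The ideal of $\Sym(\bigwedge^2\C^n)$ generated by $S_\nu$ is $\bigoplus_{\mu\supseteq\nu}S_\mu$ \cite{AD}.
\end{itemize}

\begin{prop}\label{prop:pos}
Let $a$ be a minimal box, ordered as in \eqref{da}, and let $v=a_1-a_3$ and $u=a_2-a_1$. Then $J_{v,u}=\sum_{j\geq0}d_{a+2j}$. This also holds for any other ordering with $a_3$ even and $a_1<a_2$, if \eqref{da} is evaluated with that ordering.
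\end{prop}

\begin{proof}
At least one of $a_1,a_2$ is even, so $u$ is odd or $v$ is even. In either case $J_{v,u}=\chi\,\phi_u(\Psi_v)$. Let $\nu^j$ be the rectangle with $a_3+2j$ rows and $a_1+2j$ columns. We compute the order of the determinant of $T(V)$ at $k=v+1$ in two ways. By the first fact above, the form on $S_\nu$ vanishes to order $\#\{j\geq 0:\nu\supseteq\nu^j\}$. In Jantzen's formula for $\mathfrak s$, the root $\delta-\epsilon_i-\epsilon_j$ contributes when $i+j=r+1-v$. Comparing the two as $\mathfrak{gl}_n$-characters in variables $\xi_i$, and letting $n\to\infty$, we get
\begin{equation}\label{psi}
\Psi_v=\sum_{j\geq0}G_j,\qquad G_j=\prod_{i<i'}(1-\xi_i\xi_{i'})\sum_{\substack{\nu\supseteq\nu^j\\ \nu'\text{ even}}}s_\nu(\xi).
\end{equation}
Transposition of Schur functions sends $\prod_{i<i'}(1-\xi_i\xi_{i'})$ to $\prod_{i\leq i'}(1-\xi_i\xi_{i'})$. Hence $\chi\,\phi_u(G_j)=d_{a+2j}$.
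\end{proof}

\subsection{Step 3: Interpolation in the rank}
Define
$$\Delta_N=\kappa^{-2e_N}\sigma_3^{f_N}{\det}_N,\qquad \Phi_N=\prod_{v,u}\Big[\big(t-vh_1-(v+u)h_2\big)\big(t-vh_2-(v+u)h_1\big)\Big]^{J_{v,u}[N]}.$$
The rational function $\Delta_N$ is symmetric in $h_1,h_2,h_3$ and homogeneous of degree $4e_N+3f_N$. By Lemma \ref{lem:sums}, $\Phi_N$ has degree $4e_N+2f_N$. On $X_n$, the two factors in brackets become $2n-1+v-uK$ and its image under $K\mapsto-1-K$. The second of these vanishes only at a rational number less than $-1$. Proposition \ref{prop:order} therefore says that
\begin{equation}\label{unit}
\sigma_3^{-f_N}D_N/\Phi_N\ \text{ is a unit at every }K_0\notin\Q_{\leq-1}.
\end{equation}

\begin{lemma}\label{lem:kappa}
For large $n$, the function $\kappa_n/\kappa$ on $X_n$ is a unit at every $K_0\notin\Q_{\leq-1}$.
\end{lemma}

\begin{proof}
We first compute $\Phi_4$. The pairs with $u$ odd or $v$ even are covered by Proposition \ref{prop:pos}. They contribute the box $(1,2,2)$ with exponent $3$, and the boxes $(1,2,4)$ and $(1,4,2)$ with exponent $1$. For even $u$ and odd $v$, only the degree two part of $\Psi_v+\Psi'_v$ survives modulo $q^5$. This part is $s_{(2)}$ for $v=1$ and zero for all other $v$, since the two terms cancel when $v=-1$. As $\phi_u(s_{(2)})$ begins with $q^{u+2}$, the only further contribution is the box $(2,4,1)$, with exponent $1$.

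Comparing with Appendix \ref{app}, we find $\Delta_4\doteq t(t+h_3)^3\Phi_4$. The factor $t(t+h_3)^3$ is a nonzero constant on $X_n$. Since $e_4=1$, the claim follows from \eqref{compare} and \eqref{unit} with $N=4$.
\end{proof}

\begin{thm}\label{thm:det}
Formula \eqref{main} holds for all $N$.
\end{thm}

\begin{proof}
Let $\Theta=\Delta_N/\Phi_N$. By \eqref{compare}, \eqref{unit} and Lemma \ref{lem:kappa}, the restriction of $\Theta$ to $X_n$ is a unit at every $K_0\notin\Q_{\leq-1}$. It is invariant under $K\mapsto-1-K$, which exchanges $h_1$ and $h_2$. So it is a unit at every point of $\C$, and hence is constant. This holds for infinitely many $n$. Therefore $\Theta$ is a rational function of $t$ and $h_3$ alone, and it is homogeneous of degree $f_N$.

It follows that $\Delta_N$ is $\Phi_N$ times a product of integer powers of $h_3$ and of forms $t-yh_3$ with $y\in\C$. We now use the symmetry of $\Delta_N$. Its order along $h_3$ equals its order along $h_1$, which is zero. For $y\neq0$, its order along $t-yh_3$ equals its order along $t-yh_1$, which is zero unless $y\in\Z$. So $\Delta_N$ is a constant times a product of powers of $t$ and of the forms $H_a$, for minimal boxes $a$ that are not cubes. To find the exponent of $H_a$, we may order $a$ as in \eqref{da}. The exponent is then $J_{v,u}[N]=\sum_jd_{a+2j}[N]$, by Proposition \ref{prop:pos}. Finally, $\Theta$ consists of the power of $t$ and the factors with $a_1=a_2$. Since it has degree $f_N$, the exponent of $t$ is $\tau_N$.
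\end{proof}

\section{Classification of vertex algebras of type $\cW(2,4,\dots,2N)$}

By \eqref{param2}, $c$ is constant on a line $H_a=0$ only when this line is $t=-h_i$, $t=0$ or $t=h_i$, where $c=0$, $\frac12$ or $1$ respectively. The conic $t^2+7\sigma_2=0$ contains no line. So $H_a=0$ meets $\Omega$ for every minimal box except $(2,2,2)$ and the permutations of $(2,2,3)$. For all other minimal boxes, let $\Gamma_a\subset\C^2$ be the closure of the image of this line. By \S\ref{sec:param}, two such boxes give the same curve only if they differ by a permutation.

\begin{thm}\label{thm:spec}
The truncation curves of $\Wev$ are the four degenerate lines, which have level $4$, and the curves $\Gamma_a$. The curve $\Gamma_a$ has level $\ell(a)$, and $\det_N$ vanishes along it to order $\sum_{j\geq0}d_{a+2j}[N]$.
\end{thm}

\begin{proof}
The functions $\kappa$, $\sigma_3$ and $t$ do not vanish on $\Omega$, and $\pi$ is unramified away from the lines $h_i=h_j$. So Theorem \ref{thm:det} gives the components of $\det_N$ that meet $\pi(\Omega)$, with their multiplicities and levels. The degenerate lines divide $\det_4$ by \eqref{det4}, while $\det_2\doteq\det_3\doteq c$. It remains to exclude the curves $\theta=2c-1$ and $\theta=\infty$.

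Let $K\to\infty$ on $X_n$. Then $(c,\theta)\to(n,2n-1)$, a point of the first curve. The functions $\kappa$, $\sigma_3$ and $\Phi_N$ have degrees $-2$, $2$ and $4e_N+2f_N$ in $K$. Hence $\det_N\doteq\kappa^{2e_N}\sigma_3^{-f_N}\Phi_N$ has a nonzero limit.

For the second curve, take $h=(1,-1-\varepsilon,\varepsilon)$ and $t=1+y\varepsilon$ with $y$ generic, and let $\varepsilon\to0$. Then $c\to1-y$ and $\theta\to\infty$. The function $\kappa$ has a finite nonzero limit, and $\sigma_3$ has a simple zero. The form $H_a$ has a simple zero if $a_1-a_2=1$, and otherwise does not vanish. The total exponent of the vanishing forms is $\sum_vJ_{v,1}[N]=f_N$. So again $\det_N$ has a nonzero limit.
\end{proof}

The radical of the form is the maximal ideal \cite[\S2]{KL}, so we obtain a criterion at every point.

\begin{cor}
The specialization of $\Wev$ at a point of $\C^2$ is simple if and only if the point lies on no degenerate line and on no curve $\Gamma_a$. Otherwise, the lowest weight in its maximal ideal is the least level of a truncation curve through the point.
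\end{cor}

We now compare with the $Y$-algebras $\cC^\psi_{iX}(n,m)$ of \cite{CL2}, where $n,m\geq0$. The curve of $\cC^\psi_{2B}(n,m)$ is parametrized in \cite[Appendix A]{CL2}, and the others are obtained from it by half-integer shifts of $n$ and $m$. These parametrizations are the result of the following substitutions in \eqref{param}.
$$\begin{array}{c|c|c|c}
iX&h&t&\ell(a)\\ \hline
2B&(1,-2\psi,2\psi-1)&2nh_1+2mh_3&4(n+1)(m+1)\\
2D&(1,-2\psi,2\psi-1)&(2n-1)h_1+2mh_3&2(2n+1)(m+1)\\
1O&(1,-\psi,\psi-1)&2nh_1+(2m+1)h_3&2(n+1)(2m+3)\\
1C&(1,-\psi,\psi-1)&(2n+1)h_1+(2m+1)h_3&2(n+1)(m+1)
\end{array}$$
By \cite[\S\S5--6]{CL2}, each of these algebras is the simple quotient along its curve, and is of type $\cW(2,4,\dots,\ell(a)-2)$.

\begin{cor}\label{cor:Y}
Along every truncation curve other than the degenerate lines, the simple quotient of $\Wev$ is an orthosymplectic $Y$-algebra. For $N\geq3$, the number of isomorphism classes of simple one-parameter quotients of type $\cW(2,4,\dots,2N)$ is
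$$\big\lceil\tfrac12D(N+1)\big\rceil+\big\lceil\tfrac12D(2N+2)\big\rceil-1,$$
where $D(m)$ is the number of divisors of $m$.
\end{cor}

\begin{proof}
After a permutation and a shift by a multiple of $(1,1,1)$, every line $H_a=0$ has the form $t=b_1h_1+b_3h_3$ with $b_1,b_3\geq0$. All such lines occur in the table. Distinct curves give nonisomorphic algebras \cite[\S8]{KL}, so it remains to count the unordered minimal boxes of volume $4N+4$. These are the boxes $(1,2b,2b')$ with $bb'=N+1$, and the boxes $(2,b,b')$ with $bb'=2N+2$ and $b,b'\geq2$. The two omitted boxes occur only for $N\leq2$.
\end{proof}

For example, $(1,2,2n+2)$ gives the principal $\cW$-algebra of type $B_n$. The box $(2,2,2n+1)$ gives the orbifold of type $D_n$, whose level $4n+2$ agrees with \cite[Theorem 6.3]{KL}.

\section{Ideals along a truncation curve}

Fix a curve $\Gamma_a$, with $a$ ordered as in \eqref{da}, and let $\cW_a=\Wev\otimes_{\C[c,\lambda]}\C(\Gamma_a)$. Define $u$, $v$ and $\nu^j$ as in Proposition \ref{prop:pos}. Since $u$ is odd or $v$ is even, there are infinitely many even $n$ for which $p=2n-1+v$ is prime to $u$. For such $n$, the lines $X_n$ and $H_a=0$ meet at $K_n=p/u$. We first study the coset at this point. As before, $n$ is large in terms of $N$, and now also in terms of $a$.

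\begin{prop}\label{prop:chain}
The algebra $\cC_{K_n}$ has ideals $\cJ_0\supseteq\cJ_1\supseteq\cdots$ with $\ch\cJ_j\equiv d_{a+2j}\pmod{q^{N+1}}$. In weights at most $N$, every proper ideal agrees with some $\cJ_j$ or with $0$.
\end{prop}

\begin{proof}
We first reduce to $u=1$. The substitution $\delta\mapsto u\delta$ identifies the integral roots of the vacuum weight at $K=p$ with those at $K=p/u$. It preserves positivity of roots and their pairings with the $\rho$-shifted vacuum weight. Both blocks of category $\mathcal O$ are noncritical and contain a dominant weight. By Fiebig's theorem \cite{Fi}, such a block depends only on the integral Coxeter system and its action on the highest weights. So there is an equivalence $\Xi$ from the block at $K=p$ to the block at $K=p/u$, matching Verma modules. A Weyl module is the quotient of a Verma module by the Verma submodules attached to the simple reflections of $\gg$. Hence $\Xi$ sends $\V(\nu,d)$ to $\V(\nu,ud)$, and identifies the submodules of $V_p$ with those of $V_{K_n}$.

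Suppose $\V(\nu,d)$ lies in the block at $K=p$, with $d\geq0$, and that $F\Xi(\V(\nu,d))$ is nonzero in some weight at most $N$. By Lemma \ref{lem:F}, $d$ and $\sum\nu_i^2$ are bounded in terms of $N$. The Casimir operator gives $(\nu,\nu+2\rho)=2pd$. As $n\to\infty$, the two sides are $2n|\nu|+O(1)$ and $4nd+O(1)$, so $|\nu|=2d$. Thus, if $M$ is a subquotient of $V_p$ with $T(M)=0$, then $F\Xi(M)$ vanishes in weights at most $N$. Indeed, $T$ is exact, and it is nonzero on every simple module whose highest weight satisfies $|\nu|=2d$.

At $K=p$ we have $k=v+1$. By \S\ref{sec:levi}, the Jantzen filtration of $T(V_p)$ consists of the modules $T_j=\bigoplus_{\nu\supseteq\nu^j}S_\nu$, and $T_j$ is generated by $S_{\nu^j}$. Each layer is then a highest weight module with a nondegenerate contravariant form, and so is simple. Since $T(V_p)$ is multiplicity free, every submodule is a sum of layers as a $\mathfrak{gl}_n$-module. It follows that the nonzero proper submodules are exactly the $T_j$.

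Let $M_j\subset V_p$ be the submodule generated by $S_{\nu^j}$. The highest weight vector of $S_{\nu^j}$ is singular for $\widehat\gg$, so $T(M_j)=T_j$. Put $\cJ_j=F\Xi(M_j)$. If $M$ is a proper submodule of $V_p$, then either $T(M)=0$, or $M\supseteq M_j$ and $T(M/M_j)=0$ for some $j$. Together with Lemma \ref{lem:F}(2), this proves the last assertion.

Finally, expand $\ch M_j=\sum c_{\nu,d}\ch\V(\nu,d)$ within the block. Applying $T$ shows that $\sum_{|\nu|=2d}c_{\nu,d}\,s_\nu$ is the series $G_j$ of \eqref{psi}, in $n$ variables. Applying $F\Xi$ then gives $\ch\cJ_j\equiv\chi\,\phi_u(G_j)=d_{a+2j}$ modulo $q^{N+1}$.
\end{proof}

\begin{thm}\label{thm:ideals}
The nonzero proper ideals of $\cW_a$ form a chain $\cI_0\supset\cI_1\supset\cdots$. The ideal $\cI_j$ has character $d_{a+2j}$, and is generated by one singular vector, of weight $\ell(a+2j)$. In particular, the simple quotient of $\cW_a$ is defined by a single relation and has character $\chi-d_a$.
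\end{thm}

\begin{proof}
Let $\cW^{(i)}\subset\cW_a$ be the Jantzen filtration defined by the local ring of $\C^2$ along $\Gamma_a$, and set $\cI_j=\cW^{(j+1)}$. Fix $N$ and diagonalize the form over this local ring in weights at most $N$. The points $K_n$ are distinct points of the line $H_a=0$. So for all but finitely many of our values of $n$, the following hold at $K_n$:
\begin{itemize}
\item the point lies in $\Omega$, and $\pi$ is \'etale there;
\item a local equation of $\Gamma_a$ pulls back to a uniformizer on $X_n$;
\item the diagonalizing vectors are regular and form a basis, and the diagonal entries are units times powers of this equation.
\end{itemize}

The map \eqref{surj} is regular at such a point. To see this, write the image of $W^4$ as $\kappa_n\sigma_3^{-1}U_4+\alpha\,{:}LL{:}+\alpha'\partial^2L$. The first coefficient is a unit by Lemma \ref{lem:kappa}. The condition that $W^4$ be primary is a linear system for $\alpha,\alpha'$ whose determinant is a constant times $5c+22$, so $\alpha$ and $\alpha'$ are regular. By Lemma \ref{lem:compare}, the fields $L,W^4,\dots,W^{2n-2},U_{\Pf}$ strongly generate $\cC_{K_n}$, and \eqref{surj} is an isomorphism in weights at most $N$ over the local ring at $K_n$. In these weights, $\cW^{(i)}$ therefore specializes to the $i$th Jantzen ideal of $\cC_{K_n}$.

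By Proposition \ref{prop:chain}, each of these Jantzen ideals with $i\geq1$ agrees in weights at most $N$ with some $\cJ_j$ or with $0$. By Theorem \ref{thm:spec}, their characters add up to $\sum_jd_{a+2j}$ modulo $q^{N+1}$. The series $d_{a+2j}$ have distinct lowest terms, so each $\cJ_j$ with $\ell(a+2j)\leq N$ occurs exactly once. Hence $\cI_j$ specializes to $\cJ_j$. As $N$ is arbitrary, $\ch\cI_j=d_{a+2j}$.

Let $s_j$ span the lowest weight space of $\cI_j$, and take $N\geq\ell(a+2j)$. We may choose $s_j$ among the diagonalizing vectors, so that it specializes to a nonzero lowest weight vector of $\cJ_j$. By Proposition \ref{prop:chain}, the ideal generated by this vector agrees with $\cJ_j$ in weights at most $N$. By the usual reordering of modes, that ideal is spanned by monomials in the weight-raising modes of the strong generators, applied to $s_j$. A monomial of weight at most $N$ that involves $U_{\Pf}$ vanishes, because the $\Z_2$-odd part of $\cC_{K_n}$ begins in weight $n$. The remaining monomials come from $\Wev$. Linear independence of the specializations implies linear independence over $\C(\Gamma_a)$, so $s_j$ generates $\cI_j$ in weights at most $N$. Again $N$ is arbitrary, so $s_j$ generates $\cI_j$.

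Each $\cI_j/\cI_{j+1}$ is now a highest weight module with a nondegenerate invariant form, and so is simple. Let $\cI$ be a nonzero proper ideal. It is graded and lies in the radical $\cI_0$, so there is a largest $j$ with $\cI\subseteq\cI_j$. Then $\cI$ maps onto $\cI_j/\cI_{j+1}$. Since $\cI_{j+1}$ vanishes in weight $\ell(a+2j)$, the ideal $\cI$ contains $s_j$. Thus $\cI=\cI_j$.
\end{proof}

\appendix

\section{The determinant in weight four}\label{app}

By \cite[proof of Theorem 8.1]{KL},
\begin{equation}\label{det4}
{\det}_4\doteq c^3(c-1)(c+24)(2c-1)(5c+22)^2\big(49\lambda^2(c-25)(c-1)-1\big).
\end{equation}
Put $Z=6\theta+2c-1$. Substituting for $\lambda$ from \eqref{param} gives
$$(c-1)(5c+22)^2\big(49\lambda^2(c-25)(c-1)-1\big)=4(2c-1)(c+24)\,Q/Z^2,$$
where
$$Q=-2(c+2)Z^2-(3c+2)(c-25)Z+(2c-1)(c+24)(c-25).$$
By \eqref{param2}, $Q=-\frac32t^3\sigma_3^{-3}\Pi$, where
$$\Pi=(t^2+\sigma_2)(t^2+4\sigma_2)(t^2+9\sigma_2)-20t(t^2+7\sigma_2)\sigma_3+343\sigma_3^2=\prod_{i\neq j}(t-h_i-3h_j).$$
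Thus $\Pi$ is the product of the $H_a$ over the six permutations of $(1,2,4)$. The permutations of $(1,2,2)$ give the forms $t+h_i$. Since $e_4=1$ and $f_4=4$, we obtain
$${\det}_4\doteq\kappa^2\sigma_3^{-4}\,t\,\Pi\prod_{i=1}^3(t+h_i)^3,\qquad\text{that is,}\qquad\Delta_4\doteq t\,\Pi\prod_{i=1}^3(t+h_i)^3.$$

\end{document}
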